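\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs,url}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Root systems and systems of imprimitivity]{Real root systems and the
systems of imprimitivity\\ of rank two quaternionic reflection groups}
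\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Taylor's determination of the rank two quaternionic
reflection groups with more than one system of imprimitivity. The reflections
of such a group form a real root system in $\R^5$, and its systems of
imprimitivity are the components of type $A_1$ and the lines orthogonal to all
the roots. The list of groups, and the conjugacies between them, then follow
from the root systems of rank at most three. No enumeration of the imprimitive
groups is needed.
\end{abstract}

\maketitle

\section{Introduction}

The classification of the finite quaternionic reflection groups is due to
Cohen~\cite{cohen}. In rank two his imprimitive groups carry labels
$G(K,H,\varphi)$ which depend on a choice of system of imprimitivity, so a
group with several systems can have several labels. Yamagishi~\cite{yamagishi}
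noticed that the tables do contain repetitions.

Taylor \cite[Theorems 6.4, 6.6 and 6.7]{taylor} found the groups with more than
one system, together with all their systems. He first enumerates the groups
$G(K,H,\varphi)$ and then solves quaternion equations for each family.
Waldron~\cite{waldron26} reduced the equations to a simple test on generating
reflections, which he applies to the groups in his own
enumeration~\cite{waldron25}.

Here we replace both the enumeration and the equations by one observation,
Theorem~\ref{thm:main}: the systems of imprimitivity can be read off from the
irreducible components of a real root system. Taylor's three theorems are
Theorems \ref{thm:dihedral}, \ref{thm:poly} and \ref{thm:one} below, with a
small correction when $K$ has order four (Remark~\ref{rem:m1}).
Theorem~\ref{thm:list} shows that there are no other groups and decides
conjugacy. Its outcome is Table~\ref{tbl:list}. We use only standard facts
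about the binary polyhedral groups and the root systems of rank at most three.

The description of the lines of $\HH^2$ as points of a sphere in $\R^5$ is
classical. Thiel \cite[\S3]{thiel} uses it, with the real line system formed by
the reflections of order two, to treat the groups with primitive
complexification. The complex analogue is studied by Buchweitz, Faber and
Ingalls~\cite{bfi}, and groups generated by real roots in a Clifford algebra
appear in the work of Morris~\cite{morris}. Written in coordinates,
Theorem~\ref{thm:main}\,(i),\,(ii) becomes Waldron's test
(Corollary~\ref{cor:test}). What we add is the use of the components of the root
system to find the groups, their systems and their conjugacies together.

\section{Notation}\label{sec:notation}

The quaternions $\HH$ form a Euclidean space with inner product
$p\cdot q=\operatorname{Re}(p\bar q)$, and $\Norm(q)=q\bar q$. A quaternion is
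\emph{pure} if it is orthogonal to $1$. We identify $\C$ with $\R+\R i$.

Let $V=\HH^2$ be the left $\HH$-space of row vectors, with hermitian form
$(u\mid v)=u\bar v^\top$. Its unitary group $\U_2(\HH)$ acts on the right. A
\emph{reflection} is an element of $\U_2(\HH)$ of finite order whose fixed space
is a line, and a \emph{reflection group} is a finite group generated by
reflections. A \emph{system of imprimitivity} for $G$, or briefly a
\emph{system}, is a pair of distinct lines of $V$ which is preserved by $G$.

A \emph{root system} is a finite set of unit vectors in a Euclidean space which
is preserved by $x\mapsto x-2(x\cdot y)y$ for each of its members $y$. It is an
orthogonal union of irreducible components. Up to isometry, the irreducible root
systems of rank at most three are $A_1$, $I_2(m)$ for $m\ge3$, $A_3$, $B_3$ and
$H_3$ \cite[Chapter 2]{humphreys}. Here $I_2(m)$ consists of the vertices of a
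regular $2m$-gon, and we also write $I_2(1)=A_1$ and $I_2(2)=2A_1$. A root $x$
is \emph{isolated} if $\{\pm x\}$ is a component.

Let $\cC_m$ be the group of $m$th roots of unity in $\C$ and let
$\cD_m=\cC_{2m}\cup\cC_{2m}j$. The binary tetrahedral, octahedral and
icosahedral groups \cite[Chapter 5]{lehrer-taylor} are
\[
  \cT=\langle i,j,\tfrac12(-1+i+j+k)\rangle,\qquad
  \cO=\langle\cT,\tfrac1{\sqrt2}(1+i)\rangle,\qquad
  \cI=\langle i,\sigma\rangle,
\]
where $\sigma=\frac12(\tau^{-1}+i+\tau j)$ and $\tau=\frac12(1+\sqrt5)$. Modulo
$\pm1$ they are $\Alt(4)$, $\Sym(4)$ and $\Alt(5)$. Only $\cO$ has a subgroup of
index two, namely $\cT$. Write $P(S)$ for the set of pure quaternions in $S$.
The sets
\begin{equation}\label{eq:P}
  P(\cO\setminus\cT),\quad P(\cO),\quad P(\cI)
  \quad\text{are root systems of types}\quad A_3,\quad B_3,\quad H_3.
\end{equation}
They are the unit vectors along the edge axes of a cube, along its edge and face
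axes, and along the edge axes of an icosahedron.

Suppose that $K$ is a finite group of quaternions, $H\trianglelefteq K$, and
$\varphi$ is an automorphism of $K/H$ whose square is the identity. Cohen's group
$G(K,H,\varphi)$, of order $2|K||H|$, consists of the matrices
\[
  \begin{pmatrix}\xi&0\\0&\eta\end{pmatrix},\quad
  \begin{pmatrix}0&\xi\\\eta&0\end{pmatrix}\qquad
  (\xi,\eta\in K,\ \varphi(H\xi)=H\eta).
\]
The coordinate axes form its \emph{standard} system. Put
$L=\{\,\xi\in K\mid\varphi(H\xi)=H\xi^{-1}\,\}$, so that $H\subseteq L$. The
matrices above which have a line of fixed vectors are
\begin{equation}\label{eq:refl}
  \diag(\xi,1),\quad\diag(1,\xi)\quad(1\ne\xi\in H)\qquad\text{and}\qquad
  \begin{pmatrix}0&\xi\\\xi^{-1}&0\end{pmatrix}\quad(\xi\in L).
\end{equation}
These reflections generate $G(K,H,\varphi)$ exactly when $L$ generates $K$.
Indeed, the group they generate is monomial with non-zero entries in
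$\langle L\rangle$, and it contains $H\times H$, the interchange of coordinates,
and $\diag(\xi,\xi^{-1})$ for all $\xi\in L$. We write $\id$ both for a trivial
group and for an identity automorphism.

\section{The root system of a reflection group}\label{sec:roots}

Let $E$ be the five-dimensional real space of matrices
\[
  [t,q]=\begin{pmatrix}t&q\\\bar q&-t\end{pmatrix}\qquad(t\in\R,\ q\in\HH),
\]
with inner product $[t,q]\cdot[t',q']=tt'+q\cdot q'$. We have
$X^2=(X\cdot X)I$ for $X\in E$, and hence $XY+YX=2(X\cdot Y)I$. If $Y$ is a unit
vector, it follows that
\begin{equation}\label{eq:key}
  YXY=2(X\cdot Y)Y-X.
\end{equation}
In particular, unit vectors $X$ and $Y$ commute if and only if $X=\pm Y$, and
they anticommute if and only if they are orthogonal.

A unit vector of $E$ is a hermitian involution other than $\pm I$, so it is a
reflection of order two. Conversely, the reflection of order two with fixed line
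$\langle u\rangle$ is
\[
  X_u=\frac{2\,\bar u^\top u}{(u\mid u)}-I,
\]
which is a unit vector of $E$. Thus \emph{the lines of $V$, the reflections of
order two and the unit vectors of $E$ may be identified}. The line orthogonal to
$\langle u\rangle$ corresponds to $-X_u$, and $X_{ug}=g^{-1}X_ug$ for
$g\in\U_2(\HH)$. So $\U_2(\HH)$ acts on $E$ by conjugation, preserving the inner
product, and a subgroup is irreducible on $V$ if and only if it commutes with no
unit vector of $E$. This is the case whenever it contains two non-proportional
reflections of order two.

\begin{lemma}\label{lemma:lines}
The systems of an irreducible subgroup $G$ of $\U_2(\HH)$ are the pairs
$\{X,-X\}$ of unit vectors of $E$ such that $g^{-1}Xg=\pm X$ for all $g\in G$.
\end{lemma}

\begin{proof}
Such a pair is a system. If $\{X_1,X_2\}$ is any system, then $G$ commutes with
$X_1+X_2$, and irreducibility forces $X_1+X_2=0$.
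\end{proof}

\begin{defn}
For a reflection group $G$, let $\Phi$ be the set of vectors $\pm Y$, where $Y$
runs through the reflections of order two in $G$. By \eqref{eq:key} it is a root
system in $E$. Let $\Phi_0$ be the set of its non-isolated roots.
\end{defn}

\begin{thm}\label{thm:main}
Let $G$ be an irreducible reflection group of rank two.
\begin{enumerate}
\item[(i)] If $G$ contains a reflection of order greater than two, it has at
most one system.
\item[(ii)] Otherwise $\{X,-X\}$ is a system if and only if $X$ is orthogonal to
every root other than $\pm X$; that is, $X$ is an isolated root or
$X\in\Phi^\perp$.
\item[(iii)] $G$ has more than one system if and only if all its reflections
have order two and $\Phi_0$ has rank at most three.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $s$ be such a reflection and let $W$ be its fixed line. Then $s^2$ is a
reflection which stabilises both lines of any system. A line stabilised by $s^2$
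is either fixed pointwise or equal to its image under $I-s^2$, so it is $W$ or
$W^\perp$.

(ii) Up to sign, the roots generate $G$. By \eqref{eq:key}, a root $Y$ satisfies
$YXY=\pm X$ if and only if $Y=\pm X$ or $Y\perp X$. Now apply
Lemma~\ref{lemma:lines}.

(iii) The vectors $X$ in (ii) span $\Phi_0^\perp$. So there is more than one
pair $\{X,-X\}$ if and only if $\dim\Phi_0^\perp\ge2$.
\end{proof}

\section{Systems of imprimitivity}\label{sec:systems}

In this section $G=G(K,H,\varphi)$ is a reflection group with $|K|>2$. Since $L$
generates $K$, it contains a non-real element as well as $1$, and so $G$ is
irreducible. By Lemma~\ref{lemma:lines}, each non-standard system has the form
\[
  \Sigma_\theta=\{\langle(1,\theta)\rangle,\langle(-\bar\theta,1)\rangle\}
  \qquad(0\ne\theta\in\HH).
\]
In the notation of \cite{taylor}, $\Sigma_1=\Sigma_{-1}$ is
$[\![(1,1),(1,-1)]\!]$, and $\Sigma_\theta$ is $[\![(1,\theta),(\theta,1)]\!]$
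when $\theta$ is pure. The vector $X_{(1,\theta)}$ is a positive multiple of
$[1-\Norm(\theta),2\theta]$.

\begin{cor}[{compare \cite[Lemma 3.1]{waldron26}}]\label{cor:test}
If $|H|>2$, the standard system is the only one. If $|H|\le2$, then $\Phi$ is a
copy of $\pm L$, with one further component $A_1$ when $|H|=2$. In this case
$\Sigma_\theta$ is a system if and only if $\theta$ is an isolated root of
$\pm L$ or $\theta\in L^\perp$, and in addition $\Norm(\theta)=1$ when $|H|=2$.
\end{cor}

\begin{proof}
If $|H|>2$, then $H\not\subseteq\{\pm1\}$ and Theorem~\ref{thm:main}\,(i)
applies. Otherwise, by \eqref{eq:refl}, the reflections are the $[0,\xi]$ with
$\xi\in L$, together with $\pm[1,0]$ when $|H|=2$. The vector
$[1-\Norm(\theta),2\theta]$ is parallel to $[0,\xi]$ if and only if
$\theta=\pm\xi$, and orthogonal to it if and only if $\theta\perp\xi$. It is
never parallel to $[1,0]$, and is orthogonal to it if and only if
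$\Norm(\theta)=1$.
\end{proof}

It remains only to recognise $L$ as a root system. The sets $L$ themselves are
known from \cite{cohen,taylor,waldron25}, but we compute those we need.

\subsection{The binary dihedral groups.}
Suppose that $2m=n\ell$, and that $r=1$ or $1<r\le n/2$. Put
$\kappa=n/\gcd(n,r+1)$ and $\nu=n/\gcd(n,r-1)$, and assume that
$\gcd(r,n)=\gcd(\kappa,\nu)=1$, which is automatic when $r=1$. Let $\psi_r$ be
the automorphism of $\cD_m/\cC_\ell$ induced by $j\mapsto j^{-1}$ and
$z\mapsto z^r$ for $z\in\cC_{2m}$. The groups $G(\cD_m,\cC_\ell,\psi_r)$ are the
\emph{standard copies} of \cite{taylor}.

\begin{thm}\label{thm:dihedral}
Each standard copy $G(\cD_m,\cC_\ell,\psi_r)$ is a reflection group. It has a
non-standard system if and only if it appears in Table~\ref{tbl:dihedral}. Its
non-standard systems are then the $\Sigma_\theta$ given there, and $L$ has type
$I_2(a)+I_2(b)$.
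\end{thm}

\begin{table}[ht]
\caption{The systems $\Sigma_\theta$ of the binary dihedral family
($x,y\in\R$, $\theta\ne0$)}\label{tbl:dihedral}
\centering
\begin{tabular}{llcl}
$G$&&$(a,b)$&$\theta$\\
\toprule
$G(\cD_1,\id,\psi_1)$&&$(1,1)$&$\pm1$, $\pm j$, $xi+yk$\\
$G(\cD_1,\cC_2,\psi_1)$&&$(1,1)$&$\pm1$, $\pm j$, $xi+yk$ with $x^2+y^2=1$\\
$G(\cD_2,\id,\psi_1)$&&$(1,2)$&$\pm1$, $xi$, $\pm j$, $\pm k$\\
$G(\cD_2,\cC_2,\psi_1)$&&$(2,2)$&$\pm1$, $\pm i$, $\pm j$, $\pm k$\\
\midrule
$G(\cD_m,\id,\psi_1)$&$m>2$&$(1,m)$&$\pm1$, $xi$\\
$G(\cD_m,\cC_2,\psi_1)$&$m>2$&$(\gcd(m,2),m)$&$\pm1$, $\pm i$\\
$G(\cD_m,\id,\psi_{m-1})$&$m>2$, $m\equiv2\ (\mathrm{mod}\ 4)$&$(m/2,2)$&
  $\pm j$, $\pm k$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
Put $\lambda=\ell(r+1)/2$ and $\mu=\ell(r-1)/2$. These are integers, because $r$
is odd when $\ell$ is odd. For $z\in\cC_{2m}$ we have $z\in L$ if and only if
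$z^{r+1}\in\cC_\ell$, and $zj\in L$ if and only if
$z^rj^{-1}zj=z^{r-1}\in\cC_\ell$. Hence
\[
  L=\cC_{2a}\cup\cC_{2b}j,\qquad
  a=\gcd(m,\lambda)=m/\kappa,\quad b=\gcd(m,\mu)=m/\nu.
\]
The condition $\gcd(\kappa,\nu)=1$ says that $\lcm(a,b)=m$, so $L$ generates
$\cD_m$.

Thus $L$ is the union of two regular polygons, in the orthogonal planes $\C$ and
$\C j$. Its isolated roots are $\pm1$ if $a\le2$, $\pm i$ if $a=2$, $\pm j$ if
$b\le2$ and $\pm k$ if $b=2$. A basis of $L^\perp$ consists of $i$ if $a=1$ and
$k$ if $b=1$. By Corollary~\ref{cor:test}, there is a non-standard system if and
only if $\ell\le2$ and $\min(a,b)\le2$, and $(a,b)$ and $\ell$ determine the
values of $\theta$.

Suppose that $\ell\le2$. If $r=1$, then $(a,b)=(\gcd(m,\ell),m)$, which gives the
first six rows. If $r>1$, then $\ell r\le m$, whence $0<\mu<m/2$ and
$\lambda<m$. So $b<m/2$, and $ab\ge m$ shows that $a>2$. If $b\le2$, then
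$a\ge m/2$. As $a$ divides both $m$ and $\lambda<m$, we get $a=\lambda=m/2$. Now
$\lcm(a,b)=m$ means that $b=2$ and $a$ is odd. Therefore $\ell=\lambda-\mu$ is
odd, so $\ell=1$, $r=m-1$ and $m\equiv2\pmod4$. Conversely, these values give
$(a,b)=(m/2,2)$, which is the last row.
\end{proof}

\begin{rem}\label{rem:m1}
Parts (i)--(iv) of \cite[Theorem 6.4]{taylor} can be read from
Table~\ref{tbl:dihedral}. That theorem also asserts that $\theta$ may be taken to
be a real multiple of $1$, $i$, $j$ or $k$. The table confirms this for $m\ge2$,
but for $m=1$ the values $xi+yk$ with $xy\ne0$ must be added. They are easily
checked: such a $\theta$ is pure and anticommutes with $j$, so
$(1,\theta)\diag(j,-j)=j(1,\theta)$. The corresponding families for conjugate
copies of these two groups appear in \cite[Theorems 3.1 and 4.1]{waldron26}.
\end{rem}

\subsection{The binary tetra-, octa- and icosahedral groups.}
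Let $\rho(d)$ be the automorphism induced by $\xi\mapsto d\xi d^{-1}$, and put
$\delta=\frac1{\sqrt2}(i-j)\in\cO\setminus\cT$. Let $\beta$ be the automorphism
of $\cO$ which fixes $\cT$ pointwise and negates the other elements. Let $\Theta$
be the automorphism of $\cI$ with $\Theta(i)=-i$ and
$\Theta(\sigma)=-\frac12(\tau+i-\tau^{-1}k)$. The fifteen groups of
\cite[Table 2]{taylor} are the seven in Table~\ref{tbl:poly}, two with
$\varphi=\Theta$, and six with $|H|>2$. The following theorem therefore contains
\cite[Theorem 6.7]{taylor}.

\begin{thm}\label{thm:poly}
The groups in Table~\ref{tbl:poly} are reflection groups, with the root systems
shown, and their non-standard systems are the $\Sigma_\theta$ given there. A
reflection group $G(K,H,\varphi)$ with $\varphi=\Theta$ or $|H|>2$ has no
non-standard system.
\end{thm}

\begin{table}[ht]
\caption{The systems $\Sigma_\theta$ when $K$ is $\cT$, $\cO$ or $\cI$
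($0\ne x\in\R$)}\label{tbl:poly}
\centering
\begin{tabular}{llll}
$G$&$L$&$\Phi$&$\theta$\\
\toprule
$G(\cT,\id,\rho(\delta))$&$\delta P(\cO\setminus\cT)$&$A_3$&$x\delta$\\
$G(\cT,\cC_2,\rho(\delta))$&$\delta P(\cO\setminus\cT)$&$A_3+A_1$&$\pm\delta$\\
$G(\cO,\id,\rho(\delta))$&$\delta P(\cO)$&$B_3$&$x\delta$\\
$G(\cI,\id,\rho(j))$&$jP(\cI)$&$H_3$&$xj$\\
\midrule
$G(\cO,\id,\beta)$&$\{\pm1\}\cup P(\cO\setminus\cT)$&$A_3+A_1$&$\pm1$\\
$G(\cO,\cC_2,\id)$&$\{\pm1\}\cup P(\cO)$&$B_3+2A_1$&$\pm1$\\
$G(\cI,\cC_2,\id)$&$\{\pm1\}\cup P(\cI)$&$H_3+2A_1$&$\pm1$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
A unit quaternion has square $-1$ exactly when it is pure. This gives $L$ in the
last three rows. In the first four, $\varphi=\rho(d)$ with $d^2=-1$, so
$\xi\in L$ if and only if $-(d\xi)^2\in H$. This says that $d\xi$ is pure; the
alternative $d\xi=\pm1$ in the second row does not arise, since
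$\delta\notin\cT$. Hence $L=dP(dK)$.

In every row $L$ contains $-1$, and $\langle L\rangle$ contains all products of
two elements of the relevant set $P$; in the last three rows it contains $P$
itself. Modulo $\pm1$, the sets \eqref{eq:P} are the transpositions of
$\Sym(4)$, the involutions of $\Sym(4)$ and the involutions of $\Alt(5)$. Their
products in pairs generate $\Alt(4)$, $\Sym(4)$ and $\Alt(5)$, and the
transpositions generate $\Sym(4)$. So $L$ generates $K$.

By \eqref{eq:P}, in the first four rows $L$ is an irreducible root system
spanning $d^\perp$. In the last three it spans $\HH$ and its only isolated roots
are $\pm1$. Corollary~\ref{cor:test} now gives the last two columns, and it also
disposes of the case $|H|>2$.

Finally, conjugation by $\diag(\xi,\eta)$ sends $[t,q]$ to $[t,\xi^{-1}q\eta]$.
So if $\Sigma_\theta$ is a system for $G$, then (as in \cite[Lemma 6.2]{taylor})
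\begin{equation}\label{eq:twist}
  \eta=\pm\theta^{-1}\xi\theta\qquad\text{whenever }\diag(\xi,\eta)\in G.
\end{equation}
This is impossible for $\varphi=\Theta$, because $\sigma$ and $\Theta(\sigma)$
have real parts $\tau^{-1}/2$ and $-\tau/2$.
\end{proof}

\begin{thm}\label{thm:one}
Let $G=G(K,H,\varphi)$ be any reflection group for which $K$ is $\cT$, $\cO$ or
$\cI$. Then $\Sigma_1$ is a system for $G$ exactly when $G$ is one of
$G(\cO,\id,\beta)$, $G(\cO,\cC_2,\id)$ and $G(\cI,\cC_2,\id)$.
\end{thm}

\begin{proof}
These three groups preserve $\Sigma_1$ by Theorem~\ref{thm:poly}. Conversely, if
$\Sigma_1$ is a system, then $|H|\le2$ and \eqref{eq:twist} reads $\eta=\pm\xi$.
If $H=\cC_2$, this gives $\varphi=\id$. If $H=\id$, then
$\xi\mapsto\varphi(\xi)\xi^{-1}$ is a homomorphism $K\to\{\pm1\}$, so $\varphi$
is $\id$ or $\beta$. For $G(K,\id,\id)$ and $G(\cT,\cC_2,\id)$ the set $L$ is
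$\cC_2$ and $\cD_2$ respectively, and does not generate $K$.
\end{proof}

\section{Conjugacy}\label{sec:conj}

We now return to an arbitrary reflection group and show that
\S\ref{sec:systems} has found everything.

\begin{lemma}\label{lemma:iso}\leavevmode
\begin{enumerate}
\item[(i)] Every isometry of $E$ has the form $X\mapsto\pm g^{-1}Xg$ with
$g\in\U_2(\HH)$.
\item[(ii)] If the root system $\Phi$ of a reflection group $G$ contains two
orthogonal roots, then $\Phi\subseteq G$. If it contains four pairwise
orthogonal roots, then it contains five.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An isometry is a product of Euclidean reflections, and by \eqref{eq:key}
these are the maps $X\mapsto-YXY$.

(ii) Orthogonal roots $X$ and $Y$ anticommute, so $-I=(XY)^2\in G$ and hence
$\Phi\subseteq G$. Next, extend four orthogonal roots $X_1,\dots,X_4$ to an
orthonormal basis $X_1,\dots,X_5$ of $E$. The product $X_1\cdots X_5$ commutes
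with each $X_h$, and therefore with $[1,0]$ and every $[0,q]$. It is thus a real
scalar, and so $X_5=\pm X_1X_2X_3X_4\in G$.
\end{proof}

\begin{thm}\label{thm:list}
An irreducible reflection group of rank two has more than one system if and only
if it is conjugate in $\U_2(\HH)$ to a group in Table~\ref{tbl:list}. Two groups
in the table are conjugate if and only if they lie in the same row and have the
same value of $m$, where $m$ occurs.
\end{thm}

\begin{proof}
The groups in the table are irreducible reflection groups with the stated root
systems; this is clear for the first row and was shown in \S\ref{sec:systems}
for the others. Theorem~\ref{thm:main}\,(ii) gives the number of their systems.

Conversely, suppose that $G$ has more than one system. By
Theorem~\ref{thm:main}, its reflections have order two and $\Phi_0$ has rank at
most three. Irreducibility implies that $\Phi$ has rank at least two. If the
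rank is two, Lemma~\ref{lemma:iso}\,(i) lets us assume that $\Phi$ consists of
real matrices, and then $G$ is a real dihedral group of order at least six.

Suppose that the rank is at least three. The components of $\Phi_0$ have rank at
least two, so there is at most one of them. Hence $\Phi=\Psi+cA_1$, where $\Psi$
is $I_2(m)$ with $m\ge2$ and $1\le c\le3$, or $\Psi$ is $A_3$, $B_3$ or $H_3$ and
$0\le c\le2$. The largest number of pairwise orthogonal roots in $\Psi$ is
\[
  1\ \text{for $I_2(m)$, $m$ odd};\qquad
  2\ \text{for $I_2(m)$, $m$ even, and for $A_3$};\qquad
  3\ \text{for $B_3$ and $H_3$}.
\]
By Lemma~\ref{lemma:iso}\,(ii), this number plus $c$ is not $4$. The types which
remain are precisely those in the table.

Each of these types contains two orthogonal roots, so $G=\langle\Phi\rangle$.
Root systems of the same type are isometric, and $\Phi=-\Phi$, so by
Lemma~\ref{lemma:iso}\,(i) the type determines $G$ up to conjugacy. On the other
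hand, conjugate groups have the same order and isometric root systems, and these
distinguish the entries of the table.
\end{proof}

\begin{table}[ht]
\caption{The irreducible rank two reflection groups with more than one
system}\label{tbl:list}
\centering
\small
\begin{tabular}{lllrl}
$\Phi$&&$G$&order&systems\\
\toprule
rank two&$m\ge3$&real dihedral&$2m$&$\infty$\\
$I_2(m)+A_1$&$m\ge2$&$G(\cD_m,\id,\psi_1)$&$8m$&$\infty$\\
$I_2(m)+2A_1$&$m\ge3$ odd&$G(\cD_m,\cC_2,\psi_1)$,
  $G(\cD_{2m},\id,\psi_{2m-1})$&$16m$&$3$\\
$I_2(m)+3A_1$&$m\ge2$ even&$G(\cD_m,\cC_2,\psi_1)$&$16m$&$3$ ($5$ if $m=2$)\\
\midrule
$A_3$&&$G(\cT,\id,\rho(\delta))$&$48$&$\infty$\\
$B_3$&&$G(\cO,\id,\rho(\delta))$&$96$&$\infty$\\
$H_3$&&$G(\cI,\id,\rho(j))$&$240$&$\infty$\\
\midrule
$A_3+A_1$&&$G(\cT,\cC_2,\rho(\delta))$, $G(\cO,\id,\beta)$&$96$&$2$\\
$B_3+2A_1$&&$G(\cO,\cC_2,\id)$&$192$&$2$\\
$H_3+2A_1$&&$G(\cI,\cC_2,\id)$&$480$&$2$\\
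\bottomrule
\end{tabular}
\end{table}

\begin{rem}
The two rows with two entries are the conjugacies of
\cite[Theorems 7.1 and 7.7]{taylor}. The groups $G(\cD_1,\id,\psi_1)$ and
$G(\cD_1,\cC_2,\psi_1)$ have types $2A_1$ and $3A_1$, so they belong to the first
two rows.

The complex matrices in $E$ form a subspace of dimension three. By
Lemma~\ref{lemma:iso}\,(i) and Theorem~\ref{thm:main}, an irreducible rank two
reflection group therefore has infinitely many systems exactly when it is
conjugate to a complex reflection group whose reflections all have order two.
The types $A_3$, $B_3$ and $H_3$ account for the three primitive complex groups
with this property, which were found in \cite[Theorem 7.3]{taylor}.
\end{rem}

\end{document}
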